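\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remas}[theo]{Remarks}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\G{{\bf G}_{\rm m}}
\def\calo{{\mathcal O}}
\def\tors{{\rm tors}}
\def\nr{{\rm nr}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\inv}{inv}

\title[Duality and weak approximation for tori]{A short proof of duality and weak approximation theorems for tori over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

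\begin{document}
\maketitle
\setcounter{section}{-1}

\noindent{\small{\bf Abstract.} We give a short proof of the Poitou--Tate sequence of Harari, Scheiderer and Szamuely for a torus over the function field of a $p$-adic curve, and of their two descriptions of the obstruction to weak approximation. The whole sequence is obtained by taking limits in one localization sequence with finite coefficients. The duality between Tate--Shafarevich groups, on which the earlier proofs rest, becomes a corollary.}

\section{Introduction}

Let $K$ be the function field of a smooth proper curve $X$ over a finite extension of $\Q_p$. Harari, Scheiderer and Szamuely \cite{hss} found a Poitou--Tate sequence for tori over $K$ and determined when local points of such a torus can be approximated by rational ones. This note gives a simpler proof of the three theorems stated in their introduction. The notation is explained at the end of this section.

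\begin{theo}\label{intro1} {\rm (= Theorem \ref{pt})}
Every $K$-torus $T$, with dual torus $T'$, gives rise to an exact sequence of topological groups
\begin{equation}\label{nine}
\begin{CD}
0 @>>> H^0(K,T)_\wedge @>>> \P^0(T)_\wedge @>>> H^2(K,T')^D\\
@. @. @. @VVV\\
@. H^1(K,T')^D @<<< \P^1(T) @<<< H^1(K,T)\\
@. @VVV\\
@. H^2(K,T) @>>> \P^2(T)_\tors @>>> (H^0(K,T')_\wedge)^D @>>> 0.
\end{CD}
\end{equation}
\end{theo}

The other two theorems describe the closure $\overline{T(K)}$ of $T(K)$ in the product of the groups $T(K_v)$, where $v$ runs over the closed points of $X$.

\begin{theo}\label{intro2} {\rm (= Theorem \ref{wa} for $S=X^{(1)}$)}
The local pairings give an exact sequence
$$0\to\overline{T(K)}\to\prod_{v\in X^{(1)}}T(K_v)\to\Sha^2_\omega(T')^D\to\Sha^1(T)\to0.$$
\end{theo}

\begin{theo}\label{intro3} {\rm (= Theorem \ref{rec})}
For a suitable homomorphism
$$u:\Sha^2_\omega(T')\to H^3_\nr(K(T),\Q/\Z(2)),$$
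the group $\overline{T(K)}$ consists exactly of the families of local points that are orthogonal to the image of $u$ under the reciprocity pairing.
\end{theo}

In \cite{hss} the rows of (\ref{nine}) are built separately and then joined by means of the duality between $\Sha^1(T)$ and $\Sha^2(T')$. This duality is a main result of \cite{hs}. It relies on an Artin--Verdier theorem for tori, with a pairing defined through the motivic complex $\Z(2)$. Building and joining the rows also requires the annihilators of the unramified local classes, Harder's lemma and its variants, and strictness statements for maps of topological groups. The generalizations by Izquierdo \cite{izq} and Tian \cite{tianpt} follow the same method.

None of these results is needed here, because we do not cut the sequence into rows. For a finite module the entire long exact sequence is a limit of localization sequences. We apply it to the $n$-torsion of $T$. The inverse limit over $n$ gives the first six terms of (\ref{nine}), and the direct limit gives the last five. Both limits contain unwanted parts, which can be discarded because $\Sha^2(T)$ has finite exponent. Theorem \ref{intro2} is then read off from the last row, without Ono's lemma. The vanishing of $\Sha^2_\omega(\G)$, for which \cite{hss} gives a $p$-adic analytic argument due to Colliot-Th\'el\`ene, comes out as a special case. Theorem \ref{intro3} reduces to one residue computation, with no flasque resolution or compactification. The only duality theorems we quote are the three classical ones collected in Theorem \ref{classical}; the earlier proofs use all three as well.

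Several of the devices below have been used before. Deriving Poitou--Tate sequences from cohomology with compact support is a familiar idea (see e.g. \cite{gs}). Our limits over open subsets are those by which three-term pieces are obtained in (\cite{hss}, Proposition 2.1), and the last row of (\ref{nine}) is already a direct limit in (\cite{hss}, Proposition 2.5). Both limits of the Kummer sequence appear in proofs of duality over open curves (\cite{adt}, II.5.2; \cite{hs}, Theorem 1.3). Scheiderer and van Hamel \cite{svh} construct pairings for tori from pairings for finite modules. The passage from duality to weak approximation goes back to Voskresenskii and Sansuc (see \cite{sansuc}). What we add is the observation that the limits can be applied to the whole sequence, so that no duality theory for general tori has to be developed beforehand.

\bigskip
\noindent{\bf Notation and conventions.} We mostly keep the notation of \cite{hss}. Cohomology is \'etale or Galois cohomology.\smallskip

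\noindent{\em Abelian groups.} We write ${}_nA$ and $A/n$ for the kernel and cokernel of multiplication by $n$ on $A$, and put $A_\wedge=\varprojlim A/n$. Limits over $n$ are ordered by divisibility. The group of continuous homomorphisms from $A$ to the discrete group $\Q/\Z$ is $A^D$. Cohomology groups of $K$ are discrete, and the dual of a discrete torsion group is profinite. The groups $A_\wedge$ and $(A_\wedge)^D=\varinjlim\,(A/n)^D$ carry the limit topologies. An exact sequence of topological groups is an exact sequence whose maps are continuous.\smallskip

\noindent{\em Tori and finite modules.} For a torus $T$ with cocharacter module $\check T$, the dual torus $T'$ has character module $\check T$. A finite module is a finite \'etale commutative group scheme $F$. Its dual is $F'={\rm Hom}(F,\Q/\Z(2))$, where $\Q/\Z(2)=\varinjlim\mu_n^{\otimes2}$. Since ${}_nT=\check T\otimes\mu_n$, there are perfect pairings $e_n:{}_nT\times{}_nT'\to\mu_n^{\otimes2}$, so that $({}_nT)'={}_nT'$. They satisfy
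\begin{equation}\label{level}
e_{nr}(s,t)=e_n(s,rt)\qquad(s\in{}_nT,\ t\in{}_{nr}T'),
\end{equation}
and likewise with $T$ and $T'$ exchanged.\smallskip

\noindent{\em Function fields.} The curve $X$ is smooth, proper and geometrically integral over a finite extension $k$ of $\Q_p$, and $X^{(1)}$ is its set of closed points. For $v\in X^{(1)}$ we have the completion $K_v$, its valuation ring $\calo_v$ and its residue field $\kappa(v)$. A torus or finite module $G$ over $K$ extends to one over every sufficiently small open $U\subset X$, and the extension is still written $G$. Open subsets are always nonempty. We denote by $\Sha^i(G)$, resp. $\Sha^i_\omega(G)$, the group of classes in $H^i(K,G)$ that vanish over $K_v$ for all $v$, resp. for almost all $v$. Finally,
$$\P^i(G)=\varinjlim_U\Big(\prod_{v\notin U}H^i(K_v,G)\times\prod_{v\in U}H^i(\calo_v,G)\Big).$$
By Lemma \ref{inj} this is the usual restricted product in all cases that we consider.

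\section{Duality: classical results and first consequences}\label{one}

We begin with the results that we take from the literature. The residue map to $\br\kappa(v)$, followed by the invariant of local class field theory, is an isomorphism $\inv_v:H^3(K_v,\Q/\Z(2))\to\Q/\Z$. It kills the classes coming from $\calo_v$.

\begin{theo}\label{classical}
$a)$ For a finite module $F$ over $K_v$, the cup-product and $\inv_v$ give a perfect pairing of finite groups
$H^i(K_v,F)\times H^{3-i}(K_v,F')\to\Q/\Z.$

$b)$ For a finite module $F$ over an open $V\subset X$, the cup-product and the trace give a perfect pairing of finite groups
$$H^i_c(V,F)\times H^{4-i}(V,F')\to H^4_c(V,\Q/\Z(2))\cong\Q/\Z.$$
The trace is compatible with shrinking $V$, and for $v\notin V$ its composite with the boundary map $H^3(K_v,\Q/\Z(2))\to H^4_c(V,\Q/\Z(2))$ is $\inv_v$.

$c)$ An element of $\br X$ whose value at every closed point is zero is itself zero.
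\end{theo}

Part $a)$ is (\cite{adt}, Theorem I.2.17). Part $b)$, in which we have fixed the sign of the trace, is Poincar\'e duality over $\bar k$ combined with Tate duality over $k$ (see \cite{geisser}, \S5.2). Part $c)$ expresses the nondegeneracy of Lichtenbaum's pairing $\br X\times\pic X\to\Q/\Z$ in the first variable \cite{licht}.

The next two lemmas are known, and we include their proofs.

\begin{lem}\label{inj}
The map $H^i(\calo_v,G)\to H^i(K_v,G)$ is injective if $G$ is a finite module over $\calo_v$, or if $G$ is a torus over $\calo_v$ and $i\le2$.
\end{lem}

\begin{proof}
The source is $H^i(\Gamma,G(\calo_v^\nr))$, where $\Gamma=\gal(K_v^\nr|K_v)$. A compatible system of roots of a uniformizer gives a section of $\gal(\overline K_v|K_v)\to\Gamma$, which settles the finite case. For a torus, a uniformizer gives a decomposition of $\Gamma$-modules $G(K_v^\nr)=G(\calo_v^\nr)\times\check G$. Moreover $H^1(K_v^\nr,G)=0$ by Hilbert's Theorem 90, so inflation from $H^i(\Gamma,G(K_v^\nr))$ is injective for $i\le2$.
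\end{proof}

From now on $T$ is a $K$-torus, $L|K$ is a finite Galois extension splitting $T$ (and hence $T'$), and $m=[L:K]$.

\begin{lem}\label{exp}
$a)$ For every field $E\supset K$ we have $mH^1(E,T)=0$.

$b)$ We have $m\Sha^2(T)=0$.

$c)$ We have $H^3(K,T)=0$.
\end{lem}

\begin{proof}
By restriction and corestriction, $a)$ follows from Hilbert's Theorem 90, and $b)$ from the vanishing of $\Sha^2(\G)$ over the $p$-adic function field $L$. To check this vanishing we may rename $L$ as $K$. A class in $\Sha^2(\G)$ has no residues, so it lies in $\br X$. It vanishes in each $\br\calo_v$ by Lemma \ref{inj}, and so it is zero by Theorem \ref{classical} $c)$.

By Tsen's theorem the field $K\bar k$ has cohomological dimension $1$. The Kummer sequence then shows that $H^q(K\bar k,T)$ is zero for $q\ge2$. For $q=1$ it is divisible, hence zero by $a)$. Therefore $H^3(K,T)=H^3(k,T(K\bar k))$. This group vanishes because $k$ has strict cohomological dimension $2$ (\cite{cg}, II.5.3).
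\end{proof}

For a field $E\supset K$ we write the Kummer sequences as
\begin{equation}\label{kummer}
0\to H^{i-1}(E,T)/n\xrightarrow{\delta_n}H^i(E,{}_nT)\xrightarrow{\iota_n}{}_nH^i(E,T)\to0.
\end{equation}
For $i\ge2$ they give $\varinjlim H^i(E,{}_nT)=H^i(E,T)$, because $H^{i-1}(E,T)\otimes\Q/\Z=0$.

We shall meet adelic and dual versions of (\ref{kummer}), so we give the pattern a name. A {\em Kummer system} $M$ consists of abelian groups $M^0,M^1,M^2$ with $mM^1=0$, and of exact sequences
$$0\to M^{i-1}/n\to M^i_n\to{}_nM^i\to0\qquad(i=1,2;\ n>0)$$
which form both an inverse and a direct system in $n$. The map $M^i_{nr}\to M^i_n$ is required to induce the projection on the left and multiplication by $r$ on the right. The map $M^i_n\to M^i_{nr}$ is required to induce multiplication by $r$ on the left and the inclusion on the right. In (\ref{kummer}) these two maps come from $r:{}_{nr}T\to{}_nT$ and from ${}_nT\subset{}_{nr}T$.

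\begin{lem}\label{limits}
Let $M$ be a Kummer system.

$a)$ The inverse system $(M^1_n)$ is Mittag-Leffler, and $\varprojlim M^1_n=M^0_\wedge$.

$b)$ The kernel of $\varprojlim M^2_n\to\varprojlim{}_nM^2$ is $M^1$.

$c)$ We have $(\varinjlim M^1_n)/m=M^1$ and $\varinjlim M^2_n=M^2_\tors$.
\end{lem}

\begin{proof}
If $m$ divides $r$, the image of $M^1_{nr}\to M^1_n$ is exactly $M^0/n$. This gives $a)$. Part $b)$ holds because $\varprojlim$ is left exact and $M^1_\wedge=M^1$. For $c)$, use the exact sequences
$$0\to M^{i-1}\otimes\Q/\Z\to\varinjlim M^i_n\to M^i_\tors\to0,$$
whose first term is divisible for $i=1$ and zero for $i=2$.
\end{proof}

We now define the pairings between the cohomology of $T$ and that of $T'$.

\begin{prop}\label{pairing}
$a)$ For each field $E\supset K$ and $0\le i\le2$ there is a unique pairing
$$\langle\ ,\ \rangle:H^i(E,T)\times H^{2-i}(E,T')\to H^3(E,\Q/\Z(2))$$
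such that for all $n$
\begin{equation}\label{adj}
\langle a,\iota_ny\rangle=\delta_na\cup y\quad(i=0,1),\qquad
\langle\iota_nx,b\rangle=x\cup\delta_nb\quad(i=1,2).
\end{equation}

$b)$ The subgroups $nT(K_v)$ are open of finite index in $T(K_v)$. The pairing $\inv_v\langle\ ,\ \rangle$ identifies $H^2(K_v,T')$ with the group $(T(K_v)_\wedge)^D$ of characters of finite order of $T(K_v)$.
\end{prop}

\begin{proof}
$a)$ By (\ref{level}), the right hand sides in (\ref{adj}) do not change when $n$ is replaced by a multiple and $x$, $y$ by their images. As $H^2(E,T)=\varinjlim H^2(E,{}_nT)$, and similarly for $T'$, this settles the cases $i=0,2$.

For $i=1$, write $a=\iota_nx$ and $b=\iota_ny$ with a common $n$. It suffices to show that $\delta_na\cup y=x\cup\delta_nb$, since one side does not involve $x$ and the other does not involve $y$. View $x$ and $y$ as cocycles, and choose cochains $\tilde x$, $\tilde y$ with values in ${}_{n^2}T$, ${}_{n^2}T'$ such that $n\tilde x=x$ and $n\tilde y=y$. Then $d\tilde x$ and $d\tilde y$ represent $\delta_na$ and $\delta_nb$. By (\ref{level}) we have $d(\tilde x\cup\tilde y)=d\tilde x\cup y-x\cup d\tilde y$, as required.

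$b)$ Multiplication by $n$ is \'etale on $T$, so $nT(K_v)$ is open. It has finite index because $H^1(K_v,{}_nT)$ is finite. By Theorem \ref{classical} $a)$, the group $H^2(K_v,T')=\varinjlim H^2(K_v,{}_nT')$ is dual to the profinite group $\varprojlim H^1(K_v,{}_nT)$, which is $T(K_v)_\wedge$ by Lemma \ref{limits} $a)$.
\end{proof}

It is clear from (\ref{adj}) that the pairings commute with field extensions, and that a homomorphism of tori is adjoint to its dual. Also, exchanging $T$ and $T'$ exchanges the pairings for $i=0$ and $i=2$.

\section{The Poitou--Tate sequences}

We treat finite modules first. For such a module $F$ over $K$, define
$$\theta:\P^i(F)\to H^{3-i}(K,F')^D,\qquad\theta((x_v))(y)=\sum_v\inv_v(x_v\cup y).$$
The term at $v$ vanishes when $x_v$ and $y$ both come from $\calo_v$, so the sum is finite.

\begin{prop}\label{finite}
There is a long exact sequence, functorial in $F$,
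$$\cdots\to H^i(K,F)\to\P^i(F)\xrightarrow{\theta}H^{3-i}(K,F')^D\xrightarrow{\partial}H^{i+1}(K,F)\to\cdots$$
in which each $\partial$ is continuous with finite image.
\end{prop}

\begin{proof}
Take open subsets $V\subset U$ of $X$ over which $F$ extends, and let $j:U\to X$ be the inclusion. The complex $Rj_*F$ has cohomology $H^i(U,F)$ on $X$, and its restriction to $V$ is $F$. Its restriction to a closed point $v$ has cohomology $H^i(U\times_X\spec\calo_{X,v}^h,F)$. Passing from the henselization to the completion does not change Galois groups, so this group is $H^i(K_v,F)$ for $v\notin U$ and $H^i(\calo_v,F)$ for $v\in U$. The localization sequence of $Rj_*F$ for $V$ and its complement in $X$ is therefore
\begin{multline*}
\cdots\to H^i(U,F)\to\prod_{v\notin U}H^i(K_v,F)\times\prod_{v\in U\setminus V}H^i(\calo_v,F)\\
\to H^{i+1}_c(V,F)\to H^{i+1}(U,F)\to\cdots.
\end{multline*}
It is functorial in $F$. As $V$ shrinks these sequences form an inverse system, with the projections on the local terms. Replacing $U$ by a smaller open set containing $V$ gives a map of sequences which is the identity on $H^{i+1}_c(V,F)$ and restriction elsewhere.

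Theorem \ref{classical} $b)$ identifies $H^{i+1}_c(V,F)$ with $H^{3-i}(V,F')^D$. The boundary map then becomes $(x_v)\mapsto\sum_{v\notin V}\inv_v(x_v\cup\,\cdot\,)$. Indeed, we may assume $U=V$ by the last remark, and the boundary map commutes with the cup-product by a class defined on $V$.

All the groups are finite, so the inverse limit over $V$ is exact. It reads
$$\cdots\to H^i(U,F)\to\prod_{v\notin U}H^i(K_v,F)\times\prod_{v\in U}H^i(\calo_v,F)\to H^{3-i}(K,F')^D\to\cdots.$$
The direct limit over $U$ is the required sequence. By construction $\partial$ factors through the projection to the finite group $H^{3-i}(U,F')^D$, for any one choice of $U$.
\end{proof}

We pass to the torus $T$. For $a=(a_v)$ in $\P^0(T)$, $\P^1(T)$ or $\P^2(T)_\tors$, and for a global class $b$ of $T'$ in the complementary degree, put
$$\theta(a)(b)=\sum_v\inv_v\langle a_v,b\rangle.$$
Products and direct limits are exact, so (\ref{kummer}) has an analogue for the groups $\P^i$. Hence (\ref{adj}) turns this sum into one for ${}_nT$, and in particular the sum is finite.

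The topologies are those of \cite{hss}. Each of $\P^0(T)/n$, $\P^1(T)$ and ${}_n\P^2(T)$ is a restricted product of finite discrete groups. The group $\P^0(T)_\wedge$ has the inverse limit topology, and $\P^2(T)_\tors$ has the direct limit topology.

\begin{theo}\label{pt}
The localization maps and the maps $\theta$ fit into the exact sequence of topological groups {\rm(\ref{nine})}.
\end{theo}

\begin{proof}
Consider the groups
$$\begin{array}{lll}
A^i=H^i(K,T),&P^i=\P^i(T),&C^i=H^{2-i}(K,T')^D,\\[2pt]
A^i_n=H^i(K,{}_nT),\quad&P^i_n=\P^i({}_nT),\quad&C^i_n=H^{3-i}(K,{}_nT')^D,
\end{array}$$
with the convention that $P^2$ and $C^2$ are replaced by their torsion subgroups. Then $C^2=(H^0(K,T')_\wedge)^D$. Also $C^0_\wedge=C^0$, because $H^2(K,T')$ is torsion. So the sequence to be established is
$$0\to A^0_\wedge\to P^0_\wedge\to C^0\to A^1\to P^1\to C^1\to A^2\to P^2\to C^2\to0.$$

The groups $A^1$, $P^1$ and $C^1$ are killed by $m$, by Lemma \ref{exp} $a)$. Thus $A$ and $P$ are Kummer systems, and so is $C$, as one sees by dualizing (\ref{kummer}) for $T'$. Localization is a morphism of Kummer systems $A\to P$, and the formulas (\ref{adj}) show that $\theta$ is a morphism $P\to C$. Proposition \ref{finite} gives exact sequences
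\begin{equation}\label{leveln}
C^0_n\xrightarrow{\partial}A^1_n\to P^1_n\to C^1_n\xrightarrow{\partial}A^2_n\to P^2_n\to C^2_n\xrightarrow{\partial}A^3_n,
\end{equation}
compatible with both kinds of transition maps. By Lemma \ref{exp} $c)$, applied to $T'$ and to $T$,
$$\varprojlim C^0_n=H^3(K,T')^D=0,\qquad\varinjlim A^3_n=H^3(K,T)=0.$$

\smallskip
\noindent{\em The inverse limit.} We may restrict $n$ to the cofinal sequence of factorials. For each of the first five arrows of (\ref{leveln}), the system of kernels has trivial $\varprojlim^1$. Indeed, the kernels in $C^0_n$ and $C^1_n$ are compact, with continuous transition maps. The kernels in $A^1_n$ and $A^2_n$ are finite, being images of $\partial$. The kernels in $P^1_n$ form a quotient of the Mittag-Leffler system $(A^1_n)$. Consequently the inverse limit is exact at the targets of these five arrows. By Lemma \ref{limits} $a)$ we obtain an exact sequence
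$$0\to A^0_\wedge\to P^0_\wedge\to C^0\to\varprojlim A^2_n\to\varprojlim P^2_n\to\varprojlim C^2_n.$$
By Lemma \ref{limits} $b)$, the last three terms contain $A^1$, $P^1$ and $C^1$. Suppose that $x=(x_n)\in\varprojlim A^2_n$ has its image in $P^1$. Then every $\iota_nx_n$ lies in $\Sha^2(T)$, and Lemma \ref{exp} $b)$ gives
$$\iota_nx_n=m\,\iota_{mn}x_{mn}=0.$$
Hence $x\in A^1$. In other words $A^1$ is the full preimage of $P^1$. It follows that the image of $C^0$ lies in $A^1$, and that
\begin{equation}\label{first}
0\to A^0_\wedge\to P^0_\wedge\to C^0\to A^1\to P^1\to C^1
\end{equation}
is exact.

\smallskip
\noindent{\em The direct limit.} By Lemma \ref{limits} $c)$, the direct limit of (\ref{leveln}) yields the exact sequence
$$\varinjlim P^1_n\to\varinjlim C^1_n\to A^2\to P^2\to C^2\to0.$$
So the cokernel of the first map is $\Sha^2(T)$. Reduction modulo $m$ preserves cokernels. It turns the first map into $P^1\to C^1$ by Lemma \ref{limits} $c)$, and it leaves $\Sha^2(T)$ unchanged by Lemma \ref{exp} $b)$. We get the exact sequence
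$$P^1\to C^1\to A^2\to P^2\to C^2\to0.$$
Its first map is $\theta$, which is also the last map of (\ref{first}). This proves the exactness of (\ref{nine}).

\smallskip
\noindent{\em Continuity.} The localization maps have discrete source or are inverse limits of such maps. For $\theta$ it suffices to consider $P^0/n\to C^0/n$, $P^1\to C^1$ and ${}_nP^2\to{}_nC^2$. These are continuous because, for $U$ small enough, a given global class is orthogonal to the open subgroup of families that are integral on $U$ and zero outside $U$. Finally, the composite $C^0\to A^1\hookrightarrow A^2_m$ equals $C^0\to C^1_m\xrightarrow{\partial}A^2_m$, and the composite $C^1_m\to C^1\to A^2$ equals $\iota_m\partial$. Both composites are continuous, and $C^1_m\to C^1$ is a quotient map of compact groups. So the two connecting maps are continuous.
\end{proof}

We recover the duality theorem of Harari and Szamuely (\cite{hs}, Theorem 4.1).

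\begin{cor}\label{sha}
The map $H^2(K,T')^D\to H^1(K,T)$ induces an isomorphism of finite groups $\Sha^2(T')^D\cong\Sha^1(T)$.
\end{cor}

\begin{proof}
The map is continuous from a compact group to a discrete one. So its image $\Sha^1(T)$ is finite and its kernel is closed. This kernel is the image of $\P^0(T)_\wedge$, whose annihilator in $H^2(K,T')$ is $\Sha^2(T')$ by Proposition \ref{pairing} $b)$. Now apply Pontryagin duality.
\end{proof}

\section{The defect of weak approximation}

Finite and infinite sets of places can be treated together. For any subset $S\subset X^{(1)}$, let $\overline{T(K)}_S$ be the closure of the image of $T(K)$ in $\prod_{v\in S}T(K_v)$. Let $\Sha^2_S(T')$ be the group of classes in $\Sha^2_\omega(T')$ that vanish at every $v\notin S$. For $S=X^{(1)}$ it is all of $\Sha^2_\omega(T')$.

\begin{theo}\label{wa}
The map sending $(t_v)$ to the character $b\mapsto\sum_{v\in S}\inv_v\langle t_v,b\rangle$ fits into an exact sequence
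$$0\to\overline{T(K)}_S\to\prod_{v\in S}T(K_v)\to\Sha^2_S(T')^D\to\Sha^1(T)\to0.$$
If $S$ is finite, so is $\Sha^2_S(T')$.
\end{theo}

\begin{proof}
Put $\Pi=\prod_{v\in S}T(K_v)$ and $Q=\Pi/\overline{T(K)}_S$. As $T$ splits over $L$, the approximation theorem for valuations shows that $T(L)$ is dense in $\prod_{v\in S}T(L\otimes_KK_v)$. The norm maps this product continuously to $\Pi$, sends $T(L)$ into $T(K)$, and restricts to multiplication by $m$ on $\Pi$. Hence $m\Pi\subset\overline{T(K)}_S$. Thus $Q$ is the quotient of $\prod_{v\in S}T(K_v)/m$ by a closed subgroup. It is therefore profinite, and finite if $S$ is finite.

By Proposition \ref{pairing} $b)$, the group of continuous characters of finite order of $\Pi$ is $\bigoplus_{v\in S}H^2(K_v,T')$, which we regard as a subgroup of $\P^2(T')_\tors$. The group $Q^D$ consists of those characters that are trivial on $T(K)$. By the last row of (\ref{nine}) for the torus $T'$, these are the ones that come from $H^2(K,T')$, that is, from $\Sha^2_S(T')$. So we have an exact sequence of discrete torsion groups
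\begin{equation}\label{char}
0\to\Sha^2(T')\to\Sha^2_S(T')\to Q^D\to0.
\end{equation}
By Corollary \ref{sha} its dual is $0\to Q\to\Sha^2_S(T')^D\to\Sha^1(T)\to0$, and both assertions follow.
\end{proof}

\begin{cor}\label{omega}
We have $\Sha^2_\omega(\G)=0$.
\end{cor}

\begin{proof}
For $T=\G$ we may take $m=1$, so both outer terms of (\ref{char}) vanish.
\end{proof}

\section{The reciprocity obstruction}

The group $H^3_\nr(K(T),\Q/\Z(2))$ consists of the classes in $H^3(K(T),\Q/\Z(2))$ whose residue is zero at every discrete valuation of $K(T)$ trivial on $K$. Such a class $\alpha$ extends uniquely to each local ring of $T$ (\cite{ct}, Theorem 4.1.1). It therefore has a value $\alpha(t)\in H^3(K_v,\Q/\Z(2))$ at each $t\in T(K_v)$. Colliot-Th\'el\`ene's reciprocity pairing is
\begin{equation}\label{recpair}
((t_v),\alpha)\mapsto\sum_{v\in X^{(1)}}\inv_v\alpha(t_v).
\end{equation}
The sum is always finite (\cite{ctps}, \S2); for the classes used below this will be evident.

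Let $\xi\in T(K(T))$ be the generic point. We define a homomorphism
$$u:\Sha^2_\omega(T')\to H^3(K(T),\Q/\Z(2)),\qquad u(b)=\langle\xi,b\rangle.$$

\begin{theo}\label{rec}
The image of $u$ lies in $H^3_\nr(K(T),\Q/\Z(2))$. A family $(t_v)$ of local points belongs to $\overline{T(K)}$ if and only if it is orthogonal to this image under {\rm(\ref{recpair})}.
\end{theo}

\begin{proof}
Let $b\in\Sha^2_\omega(T')$, and write $b=\iota_ny$ with $y\in H^2(K,{}_nT')$. For every $K$-algebra $R$ and $t\in T(R)$, the Kummer sequence over $R$ gives a class $\delta_nt\cup y\in H^3(R,\Q/\Z(2))$. It is functorial in $R$, and equals $\langle t,b\rangle$ when $R$ is a field. Taking for $t$ the identity of $T$, we see that $u(b)$ extends to a class on $T$ with value $\langle t_v,b\rangle$ at $t_v\in T(K_v)$. So the second assertion follows from the first and from Theorem \ref{wa}.

Let $E$ be the completion of $K(T)$ at a discrete valuation trivial on $K$, with valuation ring $R$ and uniformizer $\pi$. The residue of $u(b)$ may be computed over $E$. The extension $LE|E$ is unramified, with group $H=\gal(L|K_1)$, where $K_1=L\cap E$. If $B$ is the valuation ring of $LE$, then $(LE)^\times=B^\times\times\pi^{\Z}$ as $H$-modules. Tensoring with $\check T$ and taking invariants gives $T(E)=T(R)\times\check T^H$. Thus
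$$\xi=\xi_0\cdot\lambda(\pi),$$
where $\xi_0\in T(R)$ and $\lambda:\G\to T$ is a cocharacter defined over $K_1$. If $\lambda':T'\to\G$ is its dual, then over $E$ we have
$$\langle\xi,b\rangle=\langle\xi_0,b\rangle+\langle\pi,\lambda'(b_{K_1})\rangle.$$
The first term comes from $H^3(R,\Q/\Z(2))$, so it has no residue. The class $\lambda'(b_{K_1})\in\br K_1$ vanishes at almost all places of $K_1$. It is therefore zero, by Corollary \ref{omega} for the $p$-adic function field $K_1$. Hence $u(b)$ is unramified.
\end{proof}

\begin{remas}\mbox{}\smallskip

\noindent 1. The local pairings of \cite{hs} and \cite{hss}, defined through $\Z(2)$, also satisfy (\ref{adj}) up to sign; see the proof of (\cite{hs}, Proposition 2.2). So they agree with ours up to sign, and the same holds for the horizontal maps of (\ref{nine}). The connecting maps and $u$ have been constructed independently here, and the theorems require no comparison with their earlier constructions.\smallskip

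\noindent 2. Degree three classes on tori are constructed by cup-products in \cite{bm} and (\cite{hss}, \S4). The closest precedent for the last step above is due to Tian (\cite{tianwa}, Appendix, and \cite{tiancomp}). He also uses the vanishing of $\Sha^2_\omega(\G)$ to kill residues, working with purity on an equivariant compactification. The decomposition of $T(E)$ takes the place of that geometry.
\end{remas}

\end{document}
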